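\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\C{{\mathbb C}}
\def\sH{\mathcal{H}}
\def\re{\mathrm{Re}}
\def\im{\mathrm{Im}}

\title{A reflection formula for Frobenius constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The idea of this paper can be seen in the Legendre family of elliptic curves $y^2=x(x-1)(x-t)$. Its \emph{Frobenius constants} are the Taylor coefficients at $s=0$ of the following Mellin transform of a period:
\[
\kappa(s)=s^2\int_0^1 t^{s-1}\left(\int_t^1\frac{dx}{\sqrt{x(1-x)(x-t)}}\right)dt
=\pi\,\frac{\Gamma(1+s)^2}{\Gamma(\frac12+s)^2},
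\]
see~\cite[\S 1]{RV}. Euler's reflection formula for the gamma function turns this into
\begin{equation}\label{Legendre}
\frac{\kappa(s)\kappa(-s)}{s^2}=\frac{\pi^2}{\sin^2(\pi s)}-\pi^2 .
\end{equation}
For families with four singular fibres one usually has no closed expression for $\kappa(s)$. We will see that an identity like~\eqref{Legendre} can be proved without one, and that it determines the constant $\kappa_2$.

Frobenius constants were introduced by Golyshev and Zagier~\cite{GZ1} in terms of monodromy, and their relation to Mellin transforms is due to Bloch and Vlasenko~\cite[Theorem 30]{BV}. Roy and Vlasenko~\cite{RV} considered six differential operators attached to Beauville's stable families of elliptic curves~\cite{Beau}. Their main results, \cite[Theorems 3 and 4]{RV}, give $\kappa_0$ and $\kappa_1$, express every further $\kappa_n$ as a regularized integral, and evaluate $\kappa_2$. The integral expression is obtained there from group homology with twisted coefficients. The evaluation goes case by case, and it uses Eisenstein series, Mellin inversion for their additively twisted Dirichlet series, a cocycle on $\Gamma_1(6)$ and some computer algebra.

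We give short proofs of both results, the same for all six operators. The statements are in Section~\ref{sec:results}. In Section~\ref{sec:reg} the integral expression is obtained by subtracting the leading term of the integrand and changing a variable. In Section~\ref{sec:reflection} we prove the analogue of~\eqref{Legendre} using integration by parts and Liouville's theorem. Its constant term is
\[
\kappa_2=\frac{\pi^2}{6}-\frac{2\pi^2}{b},
\]
where $b$ is the width of a cusp. Its next term gives $\kappa_4$, which was conjectured in~\cite{RV} in two cases and left unidentified in three.

Several ingredients are borrowed. Subtraction of the leading term is Hecke's way of continuing Mellin transforms of modular forms. The change of variable in Lemma~\ref{unfolding} also occurs in~\cite[\S 2]{BV} and~\cite[\S 3]{RV}, and the difference equation~\eqref{func-eq}, which we reprove, is~\cite[Proposition 1]{RV}. The symmetry $s\mapsto -1-s$ of Ap\'ery-like recurrences is well known, see e.g.~\cite{GZ2}, and so is the use of Casoratians, see~\cite[\S 4]{CS}. The appeal to Liouville's theorem imitates a classical proof of Euler's formula. A motivic interpretation of constants such as $\kappa_2$ is given in~\cite{Kerr}, and related torsion constants of regulator periods of toric curves are computed by mirror symmetry in~\cite[\S 3.1]{DKS}; we do not use these results. We have not found the reflection formula~\eqref{reflection} in the literature.

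\section{Frobenius constants and the width of a cusp}\label{sec:results}

Let $\theta=t\frac{d}{dt}$ and $p(t)=1-At+Bt^2$. We consider the operators
\begin{equation}\label{L}
L=\theta^2-t\bigl(A\theta(\theta+1)+\lambda\bigr)+Bt^2(\theta+1)^2
=\theta\circ p(t)\,\theta+Bt^2-\lambda t
\end{equation}
with $(A,B,\lambda)$ as in Table~\ref{data}. Each of them has a modular parametrization~\cite{Z}. This consists of a group $G$ acting on the upper halfplane $\sH$, a Hauptmodul $t(z)$ for $G$, and a holomorphic modular form $f(z)$ on $G$ of weight~1 and character $\chi$. We write $q=e^{2\pi i z}$. The following standard properties of the parametrization are all that we need for the two theorems below.

\begin{enumerate}
\item[(M1)] We have $t=q+O(q^2)$ and $f=1+O(q)$ as power series in $q$. Viewed locally as functions of $t$, both $f$ and $zf$ are annihilated by $L$.
\item[(M2)] The function $t(z)$ has no zeros or poles in $\sH$. It maps the imaginary half-axis diffeomorphically onto the interval $(0,c)$, where $c=t(0)$ is a root of $p$.
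\item[(M3)] Let $b$ be the least positive integer with $\sigma=\left(\begin{smallmatrix}1&0\\ b&1\end{smallmatrix}\right)\in G$. Then $\sigma$ generates the stabilizer of the cusp $0$ up to sign, and $\chi(\sigma)=1$.
\end{enumerate}

\noindent Concerning (M2), the products in the table are positive on the imaginary half-axis, and $t'(z)$ never vanishes because the groups have no elliptic elements. For (M3) in case {\bf F}, note that $h\sigma h^{-1}=\left(\begin{smallmatrix}7&-3\\ 12&-5\end{smallmatrix}\right)$.

\begin{table}[ht]
\caption{The parametrizations of~\cite{Z}, labelled as in~\cite[Table 1]{RV}. In the quotients, $d^k$ stands for $\eta(dz)^k$. In case {\bf F} the matrix $h$ is the translation by $1/2$, and the character is carried over from $\Gamma_0(6)$ by conjugation.}
\label{data}
\small
\renewcommand{\arraystretch}{1.8}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccc|cccc|cc}
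case&$A$&$B$&$\lambda$&$G$&$t(z)$&$f(z)$&$\chi$&$c$&$b$\\
\hline
{\bf A}&$7$&$-8$&$2$&$\Gamma_0(6)$&$\frac{1^36^9}{2^33^9}$&$\frac{2^13^6}{1^26^3}$&$\left(\frac{-3}{\cdot}\right)$&$1/8$&$6$\\
{\bf C}&$10$&$9$&$3$&$\Gamma_0(6)$&$\frac{1^46^8}{2^83^4}$&$\frac{2^63^1}{1^36^2}$&$\left(\frac{-3}{\cdot}\right)$&$1/9$&$6$\\
{\bf D}&$11$&$-1$&$3$&$\Gamma_1(5)$&$q\prod_{n\ge1}(1-q^n)^{5(\frac n5)}$&$\left(t^{-1}\frac{5^5}{1^1}\right)^{1/2}$&$1$&$\frac{5\sqrt5-11}{2}$&$5$\\
{\bf E}&$12$&$32$&$4$&$\Gamma_0(8)$&$\frac{1^44^28^4}{2^{10}}$&$\frac{2^{10}}{1^44^4}$&$\left(\frac{-4}{\cdot}\right)$&$1/8$&$8$\\
{\bf F}&$17$&$72$&$6$&$h^{-1}\Gamma_0(6)h$&$\frac{1^53^14^56^212^1}{2^{14}}$&$\frac{2^{15}3^212^2}{1^64^66^5}$&$\left(\frac{-3}{\cdot}\right)$&$1/9$&$12$\\
{\bf G}&$0$&$-16$&$0$&$\Gamma_0(8)$&$\frac{2^48^8}{4^{12}}$&$\frac{4^{10}}{2^48^4}$&$\left(\frac{-4}{\cdot}\right)$&$1/4$&$8$
\end{tabular}
\end{table}

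We fix the branch $\log t(z)=2\pi i z+O(q)$ on $\sH$. Since the zero and the pole of $t$ are cusps, $t'/t$ is a holomorphic modular form of weight~2. Hence
\[
g(z)=\frac1{2\pi i}\,\frac{t'(z)}{t(z)}\,f(z)=1+O(q)
\]
is a modular form on $G$ of weight~3 and character $\chi$. For $\re(s)>0$ put
\begin{equation}\label{kappa}
K(s)=2\pi i\int_0^{i\infty}t(z)^{s-1}zf(z)\,dt(z),\qquad \kappa(s)=s^2K(s).
\end{equation}
We use the same regularization as~\cite{RV}, where it is attributed to Brown~\cite{Brown}.

\begin{definition}
Suppose that a function $F$ on $\sH$ differs from a polynomial $P$ by $o(\im(z_0)^{-N})$, for every $N$, as $z_0\to i\infty$ along vertical lines. Then we call $F$ \emph{regularizable} and write $[F(z_0)]_{reg}=P(0)$.
\end{definition}

The next two statements are Theorems 3 and 4 of~\cite{RV}, the second one in a uniform shape.

\begin{theorem}\label{thm-reg}
In every case of Table~\ref{data} the function $\kappa(s)$ extends holomorphically to $\re(s)>-1$. Its Taylor series $\sum_{n\ge0}\kappa_ns^n$ has $\kappa_0=1$, $\kappa_1=0$ and
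\begin{equation}\label{kappa-reg}
\kappa_{m+2}=\frac{4\pi^2}{b\,m!}\left[\int_{z_0/(bz_0+1)}^{z_0}\log^m(t(z))\,g(z)\,dz\right]_{reg}\qquad(m\ge0).
\end{equation}
In particular, these integrals are regularizable.
\end{theorem}

\begin{theorem}\label{thm-kappa2}
For $m=0$ both sides of~\eqref{kappa-reg} are equal to
\[
\kappa_2=\frac{\pi^2}{6}-\frac{2\pi^2}{b}.
\]
Thus $\kappa_2=-\frac{\pi^2}6,\,-\frac{\pi^2}6,\,-\frac{7\pi^2}{30},\,-\frac{\pi^2}{12},\,0,\,-\frac{\pi^2}{12}$ in cases {\rm\bf A, C, D, E, F, G} respectively.
\end{theorem}

\section{Regularized integrals}\label{sec:reg}

We begin with the local picture at the cusp $0$. Since $1/(\sigma z)=1/z+b$, the parameter
\[
w=e^{-2\pi i/(bz)}
\]
identifies $\sH/\langle\sigma\rangle$ with the punctured unit disc. By (M3) the functions $t(z)$ and
\[
\delta=-2\pi i\,zf(z)
\]
are $\sigma$-invariant. They are holomorphic in the whole disc $|w|<1$, because $t(0)=c$ is finite and $f$ is holomorphic at the cusp. By (M2) the function $t$ has no zeros in this disc, so $\log t$ is a holomorphic function of $w$ as well.

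\begin{lemma}\label{unfolding}
Let $m\ge 0$ and $\omega=\log^m(t(z))\,g(z)\,dz$. For every $z_0\in\sH$ we have
\[
\int_{z_0}^{\sigma z_0}\omega=b\int_0^{z_0}z\,\omega,
\]
where the second path leaves $0$ along the imaginary axis.
\end{lemma}

\begin{proof}
The form $\nu=z\,\omega=\frac{1}{4\pi^2}\,\delta\,\log^m(t)\,dt/t$ is a holomorphic differential on the disc $|w|<1$. As $\omega=\nu/z$ and $1/(\sigma z)=1/z+b$, we get $\sigma^*\omega-\omega=b\,\nu$. So the two sides have the same derivative in $z_0$. Now let $z_0\to0$ along the imaginary axis, so that $r=w(z_0)\to0$. The right-hand side tends to $0$. The left-hand side is the integral of $-\frac{b}{2\pi i}\log(w)\,\nu$ once around the circle $|w|=r$, so it is $O(r|\log r|)$ and tends to $0$ too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-reg}]
For $\re(s)>0$ we have
\[
K(s)=-4\pi^2\int_0^{i\infty}z\,t(z)^sg(z)\,dz,\qquad \frac1{s^2}=-4\pi^2\int_0^{i\infty}z\,e^{2\pi isz}\,dz .
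\]
Subtracting, we find
\begin{equation}\label{subtracted}
\kappa(s)=1-4\pi^2s^2\int_0^{i\infty}z\left(t(z)^sg(z)-e^{2\pi isz}\right)dz .
\end{equation}
Locally uniformly in $s$, the integrand is bounded near $z=0$ and is $O(|ze^{2\pi i(s+1)z}|)$ near $i\infty$. Therefore the integral is holomorphic for $\re(s)>-1$ and may be differentiated under the integral sign. This gives $\kappa_0=1$, $\kappa_1=0$ and
\begin{equation}\label{Im}
\kappa_{m+2}=-\frac{4\pi^2}{m!}\,I_m,\qquad I_m=\int_0^{i\infty}z\bigl(\log^m(t(z))\,g(z)-(2\pi iz)^m\bigr)\,dz .
\end{equation}
The integrand of $I_m$ is $O(|z^{m+1}q|)$ as $z\to i\infty$ in any vertical strip. Hence Lemma~\ref{unfolding} yields
\[
\frac1b\int_{z_0}^{\sigma z_0}\omega=\int_0^{z_0}z\,\omega
=\frac{(2\pi i)^m}{m+2}\,z_0^{m+2}+I_m+O\bigl(|z_0|^{m+1}e^{-2\pi\im(z_0)}\bigr).
\]
Thus $\int_{\sigma z_0}^{z_0}\omega$ is regularizable with value $-b\,I_m$, and~\eqref{kappa-reg} follows from~\eqref{Im}.
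\end{proof}

\section{The reflection formula}\label{sec:reflection}

Using (M2), we now regard $f$ and $\delta$ as solutions of $L$ on the interval $0<t<c$. Then~\eqref{kappa} becomes
\begin{equation}\label{Mellin}
K(s)=\int_0^ct^{s-1}\delta(t)\,dt .
\end{equation}
Since $t$ is a Hauptmodul, $t-c$ has a simple zero at $w=0$, and so $\delta(t)$ is analytic at $t=c$. Near $t=0$, by (M1), both $f$ and $\delta+f\log t=f\log(t/q)$ are analytic in $t$. It follows that
\begin{equation}\label{near-0}
\delta=O(|\log t|),\qquad \theta\delta=-1+O(t|\log t|),\qquad \theta^2\delta=O(t|\log t|)\qquad(t\to0).
\end{equation}

\begin{lemma}\label{properties}
The function $K(s)$ extends meromorphically to $\C$, and
\begin{gather}
s^2K(s)+B(s+1)^2K(s+2)=\bigl(As(s+1)+\lambda\bigr)K(s+1),\label{func-eq}\\
(1-Bc^2)\,\delta(c)^2=\frac{4\pi^2}{b},\label{width}\\
sK(s)=c^s\delta(c)+O(1/|s|)\quad\text{uniformly for }-\tfrac12\le\re(s)\le\tfrac32 .\label{growth}
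\end{gather}
\end{lemma}

\begin{proof}
Since $L\delta=0$, the second expression in~\eqref{L} gives Lagrange's identity
\[
\delta\,Lv=\theta\bigl(p\,(\delta\,\theta v-v\,\theta\delta)\bigr)
\]
for every smooth function $v$. Take $v=t^s$ with $\re(s)>0$ and integrate against $dt/t$ over $(0,c)$. The boundary terms vanish by~\eqref{near-0} and $p(c)=0$. As
\[
L\,t^s=s^2t^s-\bigl(As(s+1)+\lambda\bigr)t^{s+1}+B(s+1)^2t^{s+2},
\]
we obtain~\eqref{func-eq}, which in turn continues $K$ to $\C$.

Next take $v=f$. We see that $p\,(\delta\,\theta f-f\,\theta\delta)$ is constant, and letting $t\to0$ shows that the constant is $1$. Since $f/\delta=-1/(2\pi iz)=-\frac{b}{4\pi^2}\log w$, this means that
\[
1=p\,\delta^2\,\theta(f/\delta)=-\frac{b}{4\pi^2}\,\delta^2\,p\,\theta\log w .
\]
Let $t\to c$. As $w$ has a simple zero there, $p\,\theta\log w$ tends to $c\,p'(c)=2Bc^2-Ac=Bc^2-1$. This proves~\eqref{width}.

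Finally, two integrations by parts in~\eqref{Mellin} give
\[
s^2K(s)=s\,c^s\delta(c)-c^s(\theta\delta)(c)+\int_0^ct^{s-1}\,\theta^2\delta(t)\,dt .
\]
By~\eqref{near-0} this identity continues to $\re(s)>-1$, and its last two terms are bounded for $-\frac12\le\re(s)\le\frac32$. This proves~\eqref{growth}.
\end{proof}

The coefficient $As(s+1)+\lambda$ does not change under $s\mapsto-1-s$. So~\eqref{func-eq} has a second solution $B^{-s}K(1-s)$, and the next proposition computes the Casoratian of the two solutions. Formula~\eqref{Legendre} has the same shape, with $B=0$ and $b=4$.

\begin{proposition}\label{prop-reflection}
In every case of Table~\ref{data} one has
\begin{equation}\label{reflection}
s^2\bigl(K(s)K(-s)-B\,K(1+s)K(1-s)\bigr)=\frac{\pi^2}{\sin^2(\pi s)}-\frac{4\pi^2}{b}.
\end{equation}
\end{proposition}

\begin{proof}
Denote the left-hand side by $W(s)$. Replacing $s$ by $-1-s$ in~\eqref{func-eq} gives
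\[
(s+1)^2K(-1-s)+Bs^2K(1-s)=\bigl(As(s+1)+\lambda\bigr)K(-s).
\]
Multiply this by $K(s+1)$, multiply~\eqref{func-eq} by $K(-s)$, and subtract. The result is $W(s+1)=W(s)$.

Consider the strip $|\re(s)|\le\frac12$. By~\eqref{subtracted} the function $K(s)-s^{-2}$ is holomorphic for $\re(s)>-1$. So the only pole of $W$ in the strip is $s=0$, with principal part $s^{-2}$. By~\eqref{growth} and~\eqref{width},
\[
W(s)\longrightarrow-\delta(c)^2+Bc^2\delta(c)^2=-\frac{4\pi^2}{b}\qquad\text{as }|\im(s)|\to\infty,
\]
uniformly in the strip. Hence the periodic function $W(s)-\pi^2/\sin^2(\pi s)$ is entire and bounded. By Liouville's theorem it is equal to its limit $-4\pi^2/b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-kappa2}]
By Theorem~\ref{thm-reg} we have $K(s)=s^{-2}+\kappa_2+\kappa_3s+\kappa_4s^2+\ldots$ Expanding~\eqref{reflection} at $s=0$ we get
\begin{equation}\label{expansion}
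\frac1{s^2}+2\kappa_2+\bigl(2\kappa_4+\kappa_2^2-BK(1)^2\bigr)s^2+\ldots
=\frac1{s^2}+\left(\frac{\pi^2}3-\frac{4\pi^2}b\right)+\frac{\pi^4}{15}s^2+\ldots
\end{equation}
The constant terms give $\kappa_2=\pi^2/6-2\pi^2/b$.
\end{proof}

Both theorems are now proved. We end by reading off the next coefficient in~\eqref{expansion}, for which we quote one more result. Let $u_n$ and $v_n$ be the solutions of
\begin{equation}\label{recurrence}
(n+1)^2x_{n+1}=\bigl(An(n+1)+\lambda\bigr)x_n-Bn^2x_{n-1}\qquad(n\ge1)
\end{equation}
with $(u_0,u_1)=(1,\lambda)$ and $(v_0,v_1)=(0,1)$, so that $f=\sum u_nt^n$. Zagier~\cite{Z} showed that in cases {\bf A}, {\bf C}, {\bf D}, {\bf E}, {\bf F} the ratio $v_n/u_n$ converges to the number $\ell$ given in Table~\ref{kappa4}; case {\bf D} is due to Ap\'ery.

\begin{table}[ht]
\caption{Ap\'ery limits and the constants $\kappa_4$. Here $L_{D}(2)=\sum_{n\ge1}\left(\frac Dn\right)n^{-2}$.}
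\label{kappa4}
\small
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{c|ccccc}
case&{\bf A}&{\bf C}&{\bf D}&{\bf E}&{\bf F}\\
\hline
$\ell$&$\frac{\pi^2}{24}$&$\frac12L_{-3}(2)$&$\frac{\pi^2}{30}$&$\frac12L_{-4}(2)$&$\frac58L_{-3}(2)$\\
$\kappa_4$&$\frac{\pi^4}{80}$&$\frac{7\pi^4}{360}+\frac98L_{-3}(2)^2$&$\frac{\pi^4}{180}$&$\frac{43\pi^4}{1440}+4L_{-4}(2)^2$&$\frac{\pi^4}{30}+\frac{225}{16}L_{-3}(2)^2$
\end{tabular}
\end{table}

\begin{corollary}
In all six cases
\[
\kappa_4=\frac{\pi^4}{30}-\frac{\kappa_2^2}{2}+\frac B2\,\kappa(1)^2 .
\]
In the cases of Table~\ref{kappa4} we have $\kappa(1)=\ell$, and $\kappa_4$ takes the values listed there.
\end{corollary}

\begin{proof}
The formula follows by comparing the coefficients of $s^2$ in~\eqref{expansion}. The interpretation of $\kappa(1)=K(1)$ as an Ap\'ery limit is known, see~\cite[\S 10]{Kerr}, and we check it directly. By~\eqref{func-eq} the numbers $r_n=B^nK(n+1)$ satisfy~\eqref{recurrence}, and letting $s\to0$ in~\eqref{func-eq} gives $r_1=\lambda r_0-1$. Hence $r_n=\kappa(1)u_n-v_n$. From~\eqref{Mellin} we have $r_n=O(|Bc|^n)$. On the other hand $f=-\frac b{4\pi^2}\delta\log w$ is unbounded as $t\to c$, so that $\limsup|u_n|^{1/n}\ge1/c$. In our five cases $|B|c^2<1$. Therefore $r_n/u_n\to0$ along a subsequence, and $\kappa(1)=\ell$.
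\end{proof}

\begin{remark}
The values of $\kappa_4$ in cases {\rm\bf A} and {\rm\bf D} are those found numerically in~\cite[Table 2]{RV}, and the other three were not identified there. The reflection formula does not determine the odd constants $\kappa_3$ and $\kappa_5$, and we do not prove the conjectures of~\cite{RV} about them.
\end{remark}

\end{document}
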